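\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbf F^\bullet}
\newcommand{\A}{\mathbf A^\bullet}
\newcommand{\B}{\mathbf B^\bullet}
\newcommand{\G}{\mathbf G^\bullet}
\newcommand{\pH}{{}^{\mu}\!H}
\newcommand{\lotimes}{\overset{L}{\otimes}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\Ch}{\operatorname{Ch}}

\title{Half-Open Boxes and the Normal Data of Vanishing Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vanishing cycles, Morse modules, normal cone, microsupport}
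\subjclass[2020]{32S30, 32S60, 35A27}

\begin{document}

\begin{abstract}
A theorem of Massey expresses the normal data of the vanishing cycles of a constructible complex along $f$ in terms of the normal data of the complex and the blow-up of the graph of $df$. We give a short direct proof, valid for the modules themselves as well as their ranks. It consists of computing the cohomology of a product of two half-open squares in both orders.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\U\subseteq\C^n$ be open, let $X\subseteq \U$ be a closed analytic subset, and let $f:\U\to\C$ be holomorphic. Put $V(f):=X\cap f^{-1}(0)$. Fix a principal ideal domain $R$ and a bounded constructible complex $\F$ of sheaves of $R$-modules on $X$. We extend all complexes by zero to $\U$.

How are the normal data of $\phi_f[-1]\F$ determined by those of $\F$? Massey answers this in Theorem 3.1 of \cite{M2}. In each degree, the Betti numbers of the former are linear combinations of those of the latter. The coefficients are the multiplicities in the exceptional divisors obtained by blowing up the graph of $df$ in the conormal varieties of the strata.

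His proof has two stages. The first is the vanishing index theorem \cite[2.10]{M1}, which is the statement for Euler characteristics. It is reached through the characteristic cycle of the nearby cycles and a study of relative polar curves. The second stage separates the degrees by perverse cohomology and detects torsion by changing the base ring. The statement for modules appears in \cite[3.4]{M4}, with a reference to these arguments. There are other approaches to the first stage. One goes through the nearby cycle and localization formulas of Ginsburg \cite{G} and Brian\c con, Maisonobe, and Merle \cite{BMM}. Another goes through the relative characteristic cycles of Fernandes, Kudomi, and Takeuchi \cite{FKT}, which also give microlocal types in many situations.

The proof given here has a single stage. For a test function $g$ and large $k$, we show that the vanishing cycles along $g$ of $\phi_f[-1]\F$ are the direct sum of the vanishing cycles of $\F$ at the critical points of $g+kf$ (Proposition \ref{prop}). The two sides are the two ways of computing one hypercohomology group by Fubini's theorem. It then remains to count the critical points. We use the basic microsupport estimates and the calculation of vanishing cycles at a Morse point, all stated in \S1. We use no index theorem, no formula for nearby cycles, no polar curves, and no reduction to normal slices. Perverse cohomology occurs only in the last paragraph of the proof, because the last assertion of the theorem is phrased in terms of it.

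Several of the ideas are borrowed. Studying $f$ through a map $(f,g)$ to the plane goes back to L\^e \cite{L}. Massey \cite{M3} uses microlocal Morse theory when the vanishing cycles have isolated support. Maxim, Rodriguez, and Wang \cite{MRW} determine the limit of the critical points of $f-tg$ from the characteristic cycle of the vanishing cycles, using Ginsburg's theorems; we use the same pencil in the opposite direction. What we believe to be new is the direct proof of Proposition \ref{prop}.

\section{Normal Data and the Normal Cone}

A \emph{stratification} will mean a complex analytic Whitney stratification with connected strata. For an irreducible analytic set $Z\subseteq\U$, put $\Lambda_Z:=\overline{T^*_{Z_{\rm reg}}\U}$. In this and similar notation, a stratum stands for its closure. We identify a complex covector with its real part.

A point $x$ of a stratum $S$ is \emph{critical} for a $C^\infty$ map $h$ to $\C$ if $d_x\re(ah)\in T^*_S\U$ for some $a\in\C^*$. The critical points form a closed set, by Whitney's condition a). For holomorphic $h$, the point $x$ is a \emph{Morse point} if the graph of $dh$ meets $T^*_S\U$ transversely at $(x,d_xh)$, and this covector lies in $\Lambda_{S'}$ for no other stratum $S'$.

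For any bounded complex $\A$ on a manifold and any $C^\infty$ map $h$ to $\C$, put
\[
\Phi_h\A:=\big(R\Gamma_{\{\re h\ge0\}}\A\big)|_{h^{-1}(0)}.
\]
By base change, this functor commutes with proper direct images. When $h$ is holomorphic and $\A$ is constructible, $\Phi_h\A$ is the constructible complex $\phi_h[-1]\A$; see \cite[\S8.6 and Exercise VIII.13]{KS} and \cite{S}.

We use the following standard facts about the microsupport $\MS$. Constructibility is not required in the first four.

\begin{enumerate}
\item[(S1)] If $d_x\re h\notin\MS(\A)$, then $(\Phi_h\A)_x=0$. If all covectors in $\MS(\A)$ vanish on the fibres of a submersion, then $\A$ is locally a pull-back by that submersion. In particular, $\A$ is locally constant on an open set over which $\MS(\A)$ has no non-zero covector \cite[5.1.1, 5.4.5]{KS}.
\item[(S2)] If $q$ is a proper $C^\infty$ map and $(y,\eta)\in\MS(Rq_*\A)$, then $(x,\eta\circ d_xq)\in\MS(\A)$ for some $x\in q^{-1}(y)$ \cite[5.4.4]{KS}.
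\item[(S3)] If $\MS(\A)\cap-\MS(\B)$ has no non-zero covector, then $\MS(\A\lotimes\B)\subseteq\MS(\A)+\MS(\B)$ \cite[5.4.14]{KS}.
\item[(S4)] If $\A$ has compact support and the differential of some real $C^\infty$ function never lies in $\MS(\A)$, then the hypercohomology of $\A$ vanishes \cite[5.4.19]{KS}.
\item[(S5)] If $\A$ is constructible with respect to a stratification, then $\MS(\A)\subseteq\bigcup_S T^*_S\U$ \cite[\S8.4]{KS}, \cite{S}.
\item[(S6)] If, in addition, $x\in S$ is a Morse point of $h$, then
\[
H^i(\Phi_{h-h(x)}\A)_x\cong\mathbb H^{i-\dim S}(\mathbb N_S,\mathbb L_S;\A),
\]
where $\mathbb N_S$ and $\mathbb L_S$ are a normal slice and the complex link \cite{GM}, \cite[Chapter 5]{S}.
\end{enumerate}

\begin{definition}\label{normal}
Let $\A$ be constructible and $Z$ irreducible. Choose a stratification for $\A$ with a stratum $S$ dense in $Z$. The \emph{normal data} of $Z$ are the modules
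\[
m^i_Z(\A):=\mathbb H^{i-\dim S}(\mathbb N_S,\mathbb L_S;\A),
\]
and $Z$ is \emph{$\A$-visible} if one of them is non-zero.

A \emph{partitioning} is a locally finite decomposition into connected analytic submanifolds $W$, called strata, with $\overline W$ and $\overline W-W$ analytic. It is \emph{$\A$-normal} if every $\A$-visible $Z$ is the closure of one of its strata.
\end{definition}

By (S6), $m^i_Z(\A)$ does not depend on the stratification, since two choices admit a common Morse function. By (S1), (S5), and (S6), a stratification for $\A$ is $\A$-normal. So these definitions agree with those of \cite[2.3, 2.7]{M2}, where normal partitionings are also required to have connected strata.

\begin{definition}
Let $Y_Z$ be the closure in $T^*\U\times\C$ of
\[
\{(x,\xi,t)\mid t\ne0,\ (x,d_xf+t\xi)\in\Lambda_Z\}.
\]
It is irreducible of dimension $n+1$. Let $C_Z$ be its fibre over $t=0$, regarded as an $n$-cycle in $T^*\U$. Let $e(Z,Z')\ge 0$ be the coefficient of $\Lambda_{Z'}$ in $C_Z$.
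\end{definition}

This is the deformation to the normal cone \cite[\S5.1]{F}. If $I$ is the ideal of the graph of $df$ in $\mathcal O_{\Lambda_Z}$, then $C_Z$ is the cone defined by the graded algebra $\bigoplus_j I^j/I^{j+1}$. The exceptional divisor $E_Z\subseteq T^*\U\times\mathbb P^{n-1}$ of the blow-up of $I$ is the Proj of the same algebra. Thus, if $\pi$ is the projection to $\U\times\mathbb P^{n-1}$, we have an equality of cycles
\begin{equation}\label{cone}
\pi(E_Z)=\mathbb P(C_Z).
\end{equation}

The next lemma is proved by the usual argument that a limit of Lagrangians is Lagrangian.

\begin{lemma}\label{limit}
\textup{a)} Each component of $C_Z$ is of the form $\Lambda_{Z'}$, with $f$ constant on $Z'$.

\textup{b)} If points $(x_j,\xi_j,t_j)\in Y_Z$ with $t_j\neq0$ converge to $(x,\xi,0)$, then $(f(x_j)-f(x))/t_j\to0$.
\end{lemma}

\begin{proof}
Put $\theta:=\sum\xi_i\,dx_i$. The canonical $1$-form vanishes on $\Lambda_Z$, so $df=-t\theta$ on the smooth part of the normalization of $Y_Z$. Near a general point of the divisor $t=0$ in the normalization, choose coordinates $(\tau,y_1,\dots,y_n)$ with $t=\tau^m$. Then $f$ has a constant value $v$ on $\tau=0$. Since $\tau^m$ divides $\partial f/\partial\tau$, it follows that $\tau^{m+1}$ divides $f-v$.

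Hence $\theta(\partial/\partial y_i)=-\tau^{-m}\partial f/\partial y_i$ vanishes on $\tau=0$. Each component of $C_Z$ is therefore conic and Lagrangian, that is, a conormal variety. This proves a).

Near any point of the divisor, we have also shown that $(f-v)/t$ is holomorphic outside a set of codimension two, and zero at general points of the divisor. By normality, it is holomorphic and vanishes on the divisor. This proves b), because normalization is proper.
\end{proof}

\section{Half-Open Boxes and Iterated Vanishing Cycles}

A \emph{box} in the $w$-plane is a set
\[
Q=\{w\in\C\mid u_0<\re w\le u_1,\ v_0<\im w\le v_1\}.
\]
We write $Q_r$ for the box with $u_0=v_0=-r$ and $u_1=v_1=r$. We denote the covector $d\re(aw)$ by $a\in\C$. Let $K\subseteq\C$ be the closed quadrant of non-negative combinations of $d\re w$ and $d\im w$. Note that
\begin{equation}\label{quad}
|a+b|\ge|a|\quad\text{for all } a,b\in K.
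\end{equation}
The microsupport of the constant sheaf on $(u_0,u_1]$ points in the negative direction at \emph{both} ends. So the non-zero covectors of $\MS(R_Q)$ lie over $\partial Q$ and belong to $-K$ \cite[\S5.3, 5.4.1]{KS}.

\begin{lemma}\label{plane}
Let $\A$ be a bounded complex on a neighborhood of $\overline Q$.

\textup{a)} If $\MS(\A)$ has no non-zero covector in $K$ over $\overline Q$, then $R\Gamma_c(Q;\A)=0$.

\textup{b)} If $\A$ is locally constant off a finite set $\Sigma$ interior to $Q$, then $R\Gamma_c(Q;\A)\cong\bigoplus_{c\in\Sigma}\Phi_{w-c}\A$.
\end{lemma}

\begin{proof}
a) By (S3), $d\re w$ never lies in $\MS(\A\otimes R_Q)$. Apply (S4).

b) Join the points $c\in\Sigma$ to $\overline Q-Q$ by disjoint half-open polygonal arcs $\ell_c$, each starting out to the left. Their complement in $Q$ is homeomorphic to a closed half-plane, on which a locally constant complex has no compactly supported cohomology. So $R\Gamma_c(Q;\A)\cong\bigoplus_c R\Gamma_c(\ell_c;\A)$. Both $R\Gamma_c(\ell_c;\A)$ and $\Phi_{w-c}\A$ are the fibre of the map from the stalk at $c$ to the stalk at a point just to its left.
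\end{proof}

On $\C^2$ we use coordinates $(w,s)$, and write $(a,b)$ for the covector $d\re(aw+bs)$.

\begin{lemma}\label{push}
Let $\Omega\subseteq\C$ be open, and let $\G$ be a bounded complex on $\C\times\Omega$. Suppose that, over $\partial Q\times\Omega$, $\MS(\G)$ contains no covector $(a,0)$ with $a\ne0$. Put $\A:=Rs_*(\G\otimes R_{Q\times\Omega})$.

\textup{a)} Each $(s;b)\in\MS(\A)$ comes from some $(w,s;a,b)\in\MS(\G)$ with $w\in\overline Q$, where either $a=0$, or $w\in\partial Q$ and $a\in K$.

\textup{b)} If $c\in\Omega$, and $a=0$ on $\MS(\G)$ near $\partial Q\times\{c\}$, then $\Phi_{s-c}\A\cong R\Gamma_c(Q;\Phi_{s-c}\G)$.
\end{lemma}

\begin{proof}
Part a) is (S3) followed by (S2).

For b), since $\Phi$ commutes with proper direct images, it suffices to show that the natural map
\[
(\Phi_{s-c}\G)\otimes R_Q\longrightarrow\Phi_{s-c}(\G\otimes R_{Q\times\Omega})
\]
is an isomorphism. This is clear off $\partial Q$. Near a point of $\partial Q\times\{c\}$, (S1) gives $\G\cong s^{-1}\B$. Now $R_Q$ is resolved by the constant sheaves on $\overline Q$, two closed edges, and a vertex, so we may replace $Q$ by a compact convex set. At a point of such a set, both stalks are $\Phi_{s-c}\B$, by homotopy invariance.
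\end{proof}

Fix a stratification $\mathcal S$ of $X$ for $\F$. Choose a stratification $\mathcal T$ of $V(f)$ for $\Phi_f\F$ such that
\begin{itemize}
\item each stratum of $\mathcal T$ lies in a stratum of $\mathcal S$, and
\item for $S\in\mathcal S$, each component of $C_S$ lying over $V(f)$ is $\Lambda_T$ for some $T\in\mathcal T$.
\end{itemize}
This is possible by Lemma \ref{limit}a), and any refinement of $\mathcal T$ has the same properties.

\begin{proposition}\label{prop}
Let $g$ be holomorphic near $p\in V(f)$, with $g(p)=0$, and let $p$ be an isolated $\mathcal T$-critical point of $g$. Let $\Sigma_k$ be the set of $\mathcal S$-critical points of $h:=g+kf$ in a sufficiently small closed ball $D$ about $p$. Then the points of $\Sigma_k$ tend to $p$ as $k\to+\infty$. For large $k$, the set $\Sigma_k$ is finite and
\[
(\Phi_g\Phi_f\F)_p\ \cong\ \bigoplus_{y\in\Sigma_k}(\Phi_{h-h(y)}\F)_y .
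\]
\end{proposition}

The idea is to push $\F$ forward by $(w,s)=(h,kf)$. As $k$ grows, the singularities of the direct image approach the lines $s=0$ and $w=s$. The conormals $(a,-a)$ of the second line lie outside $K\times K$, so a product of boxes does not detect them.

\begin{proof}
\emph{Step 1: making $g$ proper.} Take a small open ball $B$ about $p$ on which $g$ is bounded and has no other $\mathcal T$-critical point. We may assume that all $\mathcal S$-critical points of $f$ in $B$ lie in $V(f)$, since stratified critical values are locally isolated. Let $\beta:B\to[0,\infty)$ be a proper $C^\infty$ function whose zero set is a smaller closed ball $B'$ about $p$. By Sard's theorem, there is a $\lambda\in\C^*$ such that $-\lambda$ is a regular value of $g/\beta$ on every $\mathcal T$-stratum in $B-B'$. Put
\[
\gamma:=g+\lambda\beta:B\to\C .
\]
This map is proper. We have $d\gamma=dg$ on $B'$, and $d\gamma=\beta\,d(g/\beta)$ on $\gamma^{-1}(0)-B'$. So the $\mathcal T$-critical points of $\gamma$ other than $p$ form a closed set, whose image is closed and misses $0$.

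Multiplying $g$ and $\gamma$ by a large positive constant only rescales $k$. We may thus assume that $p$ is the only $\mathcal T$-critical point of $\gamma$ in the compact set $\{|\gamma|\le20\}$. Let $D$ be any closed ball about $p$, interior to $B'$, on which $|g|<1$. From now on, put $s:=kf$ and $h:=\gamma+s$ on $B$. This does not change $h$ near $D$.

\medskip
\emph{Step 2: an estimate.} We claim that the following holds for all large $k$. Suppose that $|\gamma(x)|\le20$, that $(a,b)\ne(0,0)$, and that $d_x\re(ah+bs)\in T^*_S\U$ for some $S\in\mathcal S$. Then:
\begin{enumerate}
\item[(i)] if $a=0$, then $s(x)=0$;
\item[(ii)] if $a\ne0$ and $|s(x)|\le10$, then $x$ is interior to $D$, and so $|h(x)-s(x)|<1$;
\item[(iii)] if $a\ne0$ and $|a+b|\ge|a|$, then $|s(x)|<1$.
\end{enumerate}

Part (i) holds by the choice of $B$. Suppose that (ii) or (iii) fails for $(x_k,a_k,b_k)$ along a sequence $k\to\infty$. Normalize so that $|a_k|=1$. The hypothesis reads
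\[
\xi_k+c_k\,d_{x_k}f\in T^*_S\U,\qquad\text{where } \xi_k:=d_{x_k}\re(a_k\gamma),\quad c_k:=(a_k+b_k)k.
\]
After passing to a subsequence, $S$ is fixed, $x_k\to x$, $a_k\to a$, and $c_k\to c\in\C\cup\{\infty\}$. Then $\xi_k\to\xi:=d_x\re(a\gamma)$.

If $c=\infty$, then $(x_k,\xi_k,1/c_k)\in Y_S$, and so $(x,\xi)$ lies on $C_S$. In particular $x$ is critical for $f$, so $f(x)=0$, and Lemma \ref{limit}b) gives $c_kf(x_k)\to0$. In case (iii) we have $|c_k|\ge k$. Hence $c=\infty$ and $kf(x_k)\to0$, a contradiction.

In case (ii) we have $f(x)=0$, so $x$ lies in some $T\in\mathcal T$. If $c=\infty$, then $\xi\in T^*_T\U$, by the choice of $\mathcal T$ and Whitney's condition a). If $c$ is finite, then both $\xi+c\,d_xf$ and $d_xf$ lie in $T^*_T\U$, and again $\xi$ does. So $x$ is $\mathcal T$-critical for $\gamma$. Therefore $x=p$, a contradiction. The claim follows.

Taking $(a,b)=(1,0)$ in (iii) and then in (ii), we see that $|s|<1$ and $|h|<2$ on $\Sigma_k$. We also see that $\Sigma_k$ is a compact analytic subset of the interior of $D$, and so is finite. Its points tend to $p$, because (ii) also holds for every smaller ball once $k$ is large enough.

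\medskip
Fix a large $k$. The map $(h,s):B\to\C^2$ is proper, since $h-s=\gamma$ is. Put
\[
\G:=R(h,s)_*(\F|_B),\qquad M:=R\Gamma_c(Q_3\times Q_5;\G).
\]
By (S2) and (S5), each non-zero covector of $\MS(\G)$ over $\{|w|,|s|<10\}$ comes from a point $x$ as in Step 2, with $w=h(x)$. We compute $M$ in two ways.

\medskip
\emph{Step 3: projecting to the $w$-plane.} Let $\Omega$ be the interior of $Q_4$. Near $\Omega\times\partial Q_5$ we have $s\ne0$ and $|w-s|>1$. By (i) and (ii), $\MS(\G)$ has no non-zero covector there. So both parts of Lemma \ref{push}, with the variables exchanged, apply to $\A:=Rw_*(\G\otimes R_{\Omega\times Q_5})$.

By (ii), the critical points of $h$ lying over $\Omega\times\overline{Q_5}$ are exactly the points of $\Sigma_k$. By Lemma \ref{push}a), then, $\A$ is locally constant off $h(\Sigma_k)$, a finite set interior to $Q_3$. Lemma \ref{plane}b), Lemma \ref{push}b), and (S1) give
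\[
M\cong R\Gamma_c(Q_3;\A)\cong\bigoplus_{c\in h(\Sigma_k)}R\Gamma_c(Q_5;\Phi_{w-c}\G)\cong\bigoplus_{y\in\Sigma_k}(\Phi_{h-h(y)}\F)_y .
\]

\medskip
\emph{Step 4: projecting to the $s$-plane.} Now let $\Omega$ be the interior of $Q_6$. Consider a covector $(a,b)\in\MS(\G)$ over $\partial Q_3\times\Omega$ with $a\ne0$. By (ii) we have $|s|>2$, and then (iii) gives $|a+b|<|a|$. In particular $b\ne0$, so Lemma \ref{push} applies to $\B:=Rs_*(\G\otimes R_{Q_3\times\Omega})$.

By Lemma \ref{push}a), (i), and \eqref{quad}, every non-zero covector $b$ of $\MS(\B)$ at a point $s\ne0$ satisfies
\[
|s|>2\qquad\text{and}\qquad b\notin K.
\]
Cut $Q_5$ into nine boxes by extending the sides of $Q_1$. By Lemma \ref{plane}a), the eight outer boxes contribute nothing to $R\Gamma_c(Q_5;\B)$. Lemma \ref{plane}b) applies to $Q_1$ with $\Sigma=\{0\}$, and Lemma \ref{push}b) applies at $c=0$ by (ii). Thus
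\[
M\cong R\Gamma_c(Q_5;\B)\cong R\Gamma_c(Q_1;\B)\cong\Phi_s\B\cong R\Gamma_c(Q_3;\Phi_s\G).
\]
Since $h=\gamma$ on $V(f)$, we have $\Phi_s\G\cong R\gamma_*\Phi_f\F$. By Step 1, (S2), and (S5), this complex is locally constant on $0<|w|<20$. Moreover, $\Phi_\gamma\Phi_f\F$ is supported at $p$, by (S1). Applying Lemma \ref{plane}b) once more gives
\[
M\cong\Phi_wR\gamma_*\Phi_f\F\cong(\Phi_g\Phi_f\F)_p.\qedhere
\]
\end{proof}

\section{The Main Theorem}

For a prime ideal $\mathfrak p$ of $R$, let $k_{\mathfrak p}$ be the fraction field of $R/\mathfrak p$. Following \cite{M2}, for normal data $\mathbb H^*=\mathbb H^*(\mathbb N,\mathbb L;\A)$ we put
\[
b_j(\mathbb N,\mathbb L;\A):=\operatorname{rk}\mathbb H^j,\qquad
c^{\mathfrak p}_j(\mathbb N,\mathbb L;\A):=\dim(\mathbb H^j\otimes k_{\mathfrak p})+\dim\operatorname{Tor}(\mathbb H^{j+1},k_{\mathfrak p}).
\]
The characteristic cycle $\Ch(\A)$ is, up to a global sign, $\sum_{Z,i}(-1)^i\operatorname{rk}m^i_Z(\A)\,[\Lambda_Z]$. We write $|\pi(E_Z)|_{\subseteq V(f)}$ for the union of the components of $\pi(E_Z)$ lying over $V(f)$.

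By \eqref{cone}, $e(Z,Z')$ is the coefficient $[\pi(E_Z)]_{\mathbb P(\Lambda_{Z'})}$ used in \cite{M2}. The one exception is the degenerate case $\dim Z'=n$, in which $\mathbb P(\Lambda_{Z'})$ is empty and only $e(Z,Z')$ is defined. The following is therefore Theorem 3.1 of \cite{M2}, together with its form for modules.

\begin{theorem}[Massey]
Let $\{S_\alpha\}$ be an $\F$-normal partitioning of $X$, and let $\mathcal W=\{W_\beta\}$ be a partitioning of $V(f)$. Put $d_\alpha:=\dim S_\alpha$, $d_\beta:=\dim W_\beta$, $E_\alpha:=E_{S_\alpha}$, and $e_{\alpha\beta}:=e(S_\alpha,W_\beta)$.

\textup{a)} $\mathcal W$ is $\phi_f\F$-normal if and only if, for every $\F$-visible $S_\alpha$,
\[
|\pi(E_\alpha)|_{\subseteq V(f)}\subseteq\bigcup_\beta\mathbb P(\Lambda_{W_\beta}).
\]

\textup{b)} In that case, for all $\beta$ and $i$,
\[
\mathbb H^{i-d_\beta}(\mathbb N_\beta,\mathbb L_\beta;\phi_f[-1]\F)\cong\bigoplus_\alpha\mathbb H^{i-d_\alpha}(\mathbb N_\alpha,\mathbb L_\alpha;\F)^{\oplus e_{\alpha\beta}}.
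\]
Consequently, for all $\mathfrak p$,
\begin{align*}
b_{i-d_\beta}(\mathbb N_\beta,\mathbb L_\beta;\phi_f[-1]\F)&=\sum_\alpha e_{\alpha\beta}\,b_{i-d_\alpha}(\mathbb N_\alpha,\mathbb L_\alpha;\F),\\
c^{\mathfrak p}_{i-d_\beta}(\mathbb N_\beta,\mathbb L_\beta;\phi_f[-1]\F)&=\sum_\alpha e_{\alpha\beta}\,c^{\mathfrak p}_{i-d_\alpha}(\mathbb N_\alpha,\mathbb L_\alpha;\F).
\end{align*}

\textup{c)} With $\pH^i_{k_{\mathfrak p}}$ denoting perverse cohomology over $k_{\mathfrak p}$,
\[
\bigcup_{i,\mathfrak p}\Big|\mathbb P\Big(\Ch\big(\pH^i_{k_{\mathfrak p}}(\phi_f[-1]\F\lotimes k_{\mathfrak p})\big)\Big)\Big|=\bigcup_{\F\text{-visible }S_\alpha}|\pi(E_\alpha)|_{\subseteq V(f)} .
\]
\end{theorem}

\begin{proof}
We first show that, for every irreducible analytic set $Z\subseteq V(f)$,
\begin{equation}\label{main}
m^i_Z(\Phi_f\F)\cong\bigoplus_{\F\text{-visible }Z'}m^i_{Z'}(\F)^{\oplus e(Z',Z)}.
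\end{equation}
The sum is finite, since $e(Z',Z)\neq0$ forces $Z\subseteq Z'$.

Take $\mathcal S$ and $\mathcal T$ as in \S2, with a stratum $T\in\mathcal T$ dense in $Z$. Choose a quadratic polynomial $g$ having a $\mathcal T$-Morse point $p\in T$. For $S\in\mathcal S$ and a positive integer $k$, consider the map
\[
\Lambda_S\to\C^n,\qquad(x,\xi)\mapsto\xi-d_x(g+kf).
\]
Almost every value is regular on $T^*_S\U$ and is not attained on any $\Lambda_S\cap\Lambda_{S'}$ with $S'\ne S$, as these sets have dimension less than $n$. There are only countably many pairs $(S,k)$. So, after adding a small general linear form to $g$, we may assume that every $\mathcal S$-critical point of every $g+kf$ is a Morse point. The Morse point $p$ persists, slightly displaced, and we subtract a constant so that $g(p)=0$. For a large integer $k$, Proposition \ref{prop} and (S6) now give
\[
m^i_Z(\Phi_f\F)\cong\bigoplus_{S\in\mathcal S}m^i_S(\F)^{\oplus\#(\Sigma_k\cap S)} .
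\]

Over $D$, the graph of $dg$ meets the fibre $t=1/k$ of $Y_S$ transversely, and exactly over the points of $\Sigma_k\cap S$. These intersection points tend to $(p,d_pg)$. Near that point, the fibre $t=0$ is the cycle $C_S=e(S,Z)[T^*_T\U]$, and the graph of $dg$ meets $T^*_T\U$ transversely. Local intersection numbers are conserved in the family of fibres of $Y_S$ \cite[Chapters 10--11]{F}. Hence $\#(\Sigma_k\cap S)=e(S,Z)$ for large $k$, which proves \eqref{main}.

The $\F$-visible $Z'$ are the closures of the $\F$-visible $S_\alpha$. So \eqref{main} gives the isomorphism in b), and the two formulas follow because $b_j$ and $c^{\mathfrak p}_j$ are additive over direct sums.

Formula \eqref{main} also shows that $Z$ is $\Phi_f\F$-visible exactly when $\Lambda_Z$ is a component of $C_{S_\alpha}$ for some $\F$-visible $S_\alpha$. By \eqref{cone} and Lemma \ref{limit}a),
\begin{equation}\label{sets}
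\bigcup_{\Phi_f\F\text{-visible }Z}\mathbb P(\Lambda_Z)=\bigcup_{\F\text{-visible }S_\alpha}|\pi(E_\alpha)|_{\subseteq V(f)}.
\end{equation}
By irreducibility and dimension, $\mathbb P(\Lambda_Z)\subseteq\bigcup_\beta\mathbb P(\Lambda_{W_\beta})$ if and only if $Z$ is some $\overline{W_\beta}$. (If $\dim Z=n$, both conditions hold automatically.) Thus a) follows from \eqref{sets} and Definition \ref{normal}.

Finally, c) is a translation of \eqref{sets}. Put $\A:=\Phi_f\F\lotimes k_{\mathfrak p}$, and let $Z$, $g$, and $p$ be as above. The functor $\Phi_g$ commutes with perverse cohomology \cite[10.3.13]{KS}, and near $p$ the complex $\Phi_g\A$ is supported at $p$. So $(\Phi_g\,\pH^i_{k_{\mathfrak p}}\A)_p$ is the vector space $m^i_Z(\A)$, placed in degree $0$. The coefficient of $\Lambda_Z$ in $\Ch(\pH^i_{k_{\mathfrak p}}\A)$ is therefore, up to sign,
\[
\dim m^i_Z(\A)=\dim\big(m^i_Z(\Phi_f\F)\otimes k_{\mathfrak p}\big)+\dim\operatorname{Tor}\big(m^{i+1}_Z(\Phi_f\F),k_{\mathfrak p}\big),
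\]
by the universal coefficient theorem. As the modules are finitely generated, this number is non-zero for some $i$ and $\mathfrak p$ exactly when $Z$ is $\Phi_f\F$-visible. Hence the left sides of c) and \eqref{sets} agree.
\end{proof}

\begin{remark}
The proof identifies $e_{\alpha\beta}$ with the number of Morse points of $f+tg$ on $S_\alpha$ which converge, as $t=1/k\to0$, to a given general Morse point of $g$ on $W_\beta$. This is the description found in \cite{MRW} for affine varieties and linear $g$.
\end{remark}

\end{document}
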